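\documentclass[11pt]{article}

\title{A short proof of the Ruelle formula for ECH capacities\\ of toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\op}{\operatorname}

\begin{document}

\maketitle

\begin{abstract}
Hutchings proved that for a strictly convex or strictly concave toric domain in $\R^4$, the error term in the volume asymptotics of the ECH capacities tends to minus one half of the Ruelle invariant. We give a short proof which treats the convex and concave cases together. Running the Euclidean algorithm on the tangent vectors of the boundary expresses the Ruelle invariant in terms of the weight expansion. The upper and lower bounds on the capacities then both come from completing a square. No lattice point estimates or algebraic geometry are needed, and the argument applies whenever the outer boundary of the moment image has no edge of rational slope.
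\end{abstract}

\section{Introduction}

\subsection{The error term and the Ruelle invariant}

The ECH capacities $c_k(X)$, $k\ge 0$, of a symplectic four-manifold $X$ were introduced by Hutchings \cite{qech} as obstructions to symplectic embeddings. For a compact domain in $\R^4$ with piecewise smooth boundary, they grow like $2\sqrt{k\op{vol}(X)}$; see \cite{qech,vc}. This paper concerns the difference
\[
e_k(X) = c_k(X) - 2\sqrt{k\op{vol}(X)}.
\]

Suppose that $Y=\partial X$ is smooth and transverse to the radial vector field. Then $\lambda=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ is a contact form on $Y$. Write $\xi$ for its kernel and $\phi_t$ for its Reeb flow, and choose a symplectic trivialization $\tau:\xi\to\C$. For $z\in Y$ and a nonzero $v\in\xi_z$, let $\Theta(v,T)\in\R$ be the number of turns that $\tau(d\phi_tv)$ makes around the origin as $t$ runs from $0$ to $T$. The limit
\[
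\rho(z)=\lim_{T\to\infty}\Theta(v,T)/T
\]
exists for almost every $z$ and depends on neither $v$ nor $\tau$; see \cite{ruelle} and \cite[\S1.2]{hut}.\footnote{In \cite{hut}, $\Theta(v,T)$ is replaced by the rotation number of the linearized flow over $[0,T]$, which is a limit of averages of numbers $\Theta(v',T)$ with $v'\in\xi_z$. Independent vectors stay independent under the flow, so $|\Theta(v,T)-\Theta(v',T)|<1/2$. Hence the two definitions give the same $\rho$.} The {\em Ruelle invariant\/} of $X$ is
\[
\op{Ru}(X)=\int_Y\rho\;\lambda\wedge d\lambda.
\]
Hutchings conjectured that $e_k(X)$ tends to $-\frac12\op{Ru}(X)$ for generic $X$, and he proved this for the following toric domains.

\subsection{The theorem for toric domains}

Throughout, $\Omega$ is a compact region in the first quadrant of the $(\mu_1,\mu_2)$-plane, bounded by the two axes and an arc $\partial_+\Omega$ which runs through the open quadrant from $(0,b)$ to $(a,0)$. We call $a,b>0$ the {\em intercepts\/} of $\Omega$. The corresponding {\em toric domain\/} is
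\[
X_\Omega=\left\{z\in\C^2\;\big|\;(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\right\},
\]
and its volume is the area of $\Omega$.

\begin{definition}
We call $\Omega$ and $X_\Omega$ {\em convex\/} if $\Omega$ is a convex set, and {\em concave\/} if $\partial_+\Omega$ is the graph of a convex function. We say that $\Omega$ has {\em no rational edges\/} if $\partial_+\Omega$ contains no line segment with slope in $\Q\cup\{\infty\}$.

As in \cite{hut}, $X_\Omega$ is {\em nice\/} if its boundary is smooth and transverse to the radial vector field. A nice toric domain for which $\partial_+\Omega$ is the graph of a function $f$ is {\em strictly concave\/} if $f''>0$, and {\em strictly convex\/} if $f'(0)<0$ and $f''<0$.
\end{definition}

Our purpose is to give a simple proof of the following result.

\begin{theorem}
\label{thm:main}
{\em (Hutchings \cite[Thm.\ 1.10]{hut}; proved in \S\ref{sec:end})}
Every strictly convex or strictly concave toric domain $X$ satisfies
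\[
\lim_{k\to\infty}e_k(X)=-\frac12\op{Ru}(X).
\]
\end{theorem}

We compute the two sides separately, each under weaker hypotheses.

\begin{proposition}
\label{prop:ruelle}
{\em (proved in \S\ref{sec:ruelle})}
If $X_\Omega$ is nice, then $\op{Ru}(X_\Omega)=a+b$.
\end{proposition}

\begin{theorem}
\label{thm:limit}
{\em (proved in \S\ref{sec:end})}
If $\Omega$ is convex or concave and has no rational edges, then
\[
\lim_{k\to\infty}e_k(X_\Omega)=-\frac{a+b}{2}.
\]
\end{theorem}

\subsection{Comparison with earlier work}

The statements above are known; what we offer is the proof. The argument in \cite{hut} uses four formulas for ECH capacities, two involving weight expansions and two involving lattice paths. It also uses van der Corput's estimate for lattice points in convex regions, the equality case of Wulff's inequality, and the volume asymptotics for unions of balls, and it deduces half of the convex case from the concave case. Wormleighton \cite{towers} removed the strictness assumption, obtaining Theorem~\ref{thm:limit}, by developing a theory of capacities for towers of polarised Looijenga pairs. Cristofaro-Gardiner, Magill and McDuff \cite{cmm} determined $\liminf e_k$ for all convex toric domains, which gives one of the two inequalities needed in the convex case.

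The only facts about ECH capacities that we use are the two weight expansion formulas, from \cite{concave} and \cite{cg}. They express $c_k$ as the optimum of a linear function on integer sequences, subject to one quadratic constraint. All four of the required inequalities are then read off from the single identity \eqref{eqn:square}.

Several of the ideas have antecedents. Lemma~\ref{lem:all} plays the role of the Cauchy--Schwarz estimates in \cite[\S3.2, \S3.4]{hut}. Near-optimal sequences are produced by rounding multiples of the weights in \cite[Lem.\ 5.1.4]{cmm}. In Lemma~\ref{lem:one} we round and then adjust the coefficient of one small weight, and this adjustment is what handles every large $k$ without counting lattice points. That the oscillation of $e_k$ is governed by the smallest available change in area is shown, for rational polarisations, in \cite{alg}. The formula for the sum of the weights in Lemma~\ref{lem:weights} is due to McDuff, see \cite[Lem.\ 3.6]{hut}, and a version appears in Kalinin--Shkolnikov \cite{ks}. We prove it by applying the Euclidean algorithm, familiar from the weights of an ellipsoid \cite{ms}, at each point of $\partial_+\Omega$. Finally, \S\ref{sec:ruelle} is a condensed form of the calculation in \cite[\S2]{hut}, with an explicit trivialization.

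\subsection{Outline}

In \S\ref{sec:ruelle} we compute the Ruelle invariant. In \S\ref{sec:formulas} we state the two formulas that we quote, and in \S\ref{sec:euclid} we sum the weights. The estimates on the capacities are in \S\ref{sec:square}, and \S\ref{sec:end} combines them.

\section{Computing the Ruelle invariant}
\label{sec:ruelle}

Parametrize $\partial_+\Omega$ by arc length $s$, starting from $(0,b)$, and from now on write its velocity as $(x,-y)$. The fundamental theorem of calculus gives
\begin{equation}
\label{eqn:intercepts}
a+b=\int (x+y)\,ds.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ruelle}.]
On the full measure subset of $Y=\partial X_\Omega$ where $z_1z_2\neq0$, we use the coordinates $s$ and $\theta_j=\arg z_j$. Here $\lambda=(\mu_1\,d\theta_1+\mu_2\,d\theta_2)/2\pi$. Put $h=\mu_1y+\mu_2x$, which is positive by radial transversality. The Reeb field and the volume form are
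\[
R=\frac{2\pi}{h}\left(y\,\partial_{\theta_1}+x\,\partial_{\theta_2}\right),
\qquad
\lambda\wedge d\lambda=\frac{h}{4\pi^2}\,ds\wedge d\theta_1\wedge d\theta_2.
\]

For any $z\in Y$, define $\tau:\C^2\to\C$ by $\tau(v)=(z_1v_2-z_2v_1)/|z|$. This map kills $z$ and is unitary on the Hermitian complement $z^\perp$. So on the hyperplane $\ker\lambda_z=\R z\oplus z^\perp$, it pulls back the area form of $\C$ to $d\lambda$. Since $\xi_z$ is a symplectic plane in this hyperplane, $\tau$ restricts to a symplectic trivialization of $\xi$ over all of $Y$.

The vector field $W=\mu_2\partial_{\theta_1}-\mu_1\partial_{\theta_2}=(i\mu_2z_1,-i\mu_1z_2)$ lies in $\xi$ and commutes with $R$, so the linearized flow preserves it. Since
\[
\tau(W)=-i(\mu_1+\mu_2)z_1z_2/|z|,
\]
it turns at the constant rate $\rho=R(\theta_1+\theta_2)/2\pi=(x+y)/h$ along each trajectory. Hence $\op{Ru}(X_\Omega)=\int(x+y)\,ds$, which is $a+b$ by \eqref{eqn:intercepts}.
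\end{proof}

\section{Estimating the capacities}

In this section $\Omega$ is convex or concave and has no rational edges. We write
\[
V=\op{vol}(X_\Omega),\qquad P=a+b,
\]
and we let $\Delta(c)$ be the triangle with vertices $(0,0)$, $(c,0)$, $(0,c)$.

\subsection{Two formulas from the weight expansion}
\label{sec:formulas}

We recall the weights of $\Omega$ from \cite[\S1.3]{concave} and \cite[\S2]{cg}.

Suppose first that $\Omega$ is concave. The function $\mu_1+\mu_2$ attains its minimum $c$ on $\partial_+\Omega$ at a unique point $(p,c-p)$. Cutting $\Delta(c)$ off of $\Omega$ leaves one piece on each side of this point. The integral affine maps
\begin{equation}
\label{eqn:shears}
(\mu_1,\mu_2)\mapsto(\mu_1,\,\mu_1+\mu_2-c),
\qquad
(\mu_1,\mu_2)\mapsto(\mu_1+\mu_2-c,\,\mu_2)
\end{equation}
send the closures of the left and right pieces, respectively, to concave regions $\Omega'$ and $\Omega''$ with no rational edges. Their intercepts are
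\begin{equation}
\label{eqn:concavepieces}
(a',b')=(p,\,b-c),\qquad (a'',b'')=(a-c,\,c-p).
\end{equation}
A piece may be empty, in which case both of its intercepts are zero and we discard it. We record the number $c$, cut $\Omega'$ and $\Omega''$ in the same way in a second round, and so on. The recorded numbers $w_1,w_2,\ldots$ are the {\em weights\/} of $\Omega$.

Suppose next that $\Omega$ is convex. Now $\mu_1+\mu_2$ attains its maximum $w_0$ on $\partial_+\Omega$ at a unique point $(p,w_0-p)$. The set $\Delta(w_0)\setminus\Omega$ has one piece on each side of this point, and at least one piece is nonempty. The maps $(\mu_1,\mu_2)\mapsto(w_0-\mu_1-\mu_2,\mu_1)$ and $(\mu_1,\mu_2)\mapsto(\mu_2,w_0-\mu_1-\mu_2)$ send the closures of the pieces to concave regions $\Omega'$ and $\Omega''$ with no rational edges, and with intercepts
\begin{equation}
\label{eqn:convexpieces}
(a',b')=(w_0-b,\,p),\qquad (a'',b'')=(w_0-p,\,w_0-a).
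\end{equation}
The weights of $\Omega$ are $w_0$, followed by a list $w_1,w_2,\ldots$ of all the weights of $\Omega'$ and $\Omega''$.

Below, sequences are indexed like the weight sequence $w$: by $i\ge1$ in the concave case, and by $i\ge0$ in the convex case. Let $q(t)=(t^2+t)/2$. For an absolutely summable real sequence $u$, define
\begin{align*}
A(u)&=\sum_{i\ge1}w_iu_i, & N(u)&=\sum_{i\ge1}q(u_i) &&\text{(concave case)},\\
A(u)&=w_0u_0-\sum_{i\ge1}w_iu_i, & N(u)&=\frac{u_0^2+3u_0}{2}-\sum_{i\ge1}q(u_i) &&\text{(convex case)}.
\end{align*}
Let $\D$ be the set of finitely supported sequences of nonnegative integers.

\begin{theorem}
\label{thm:formulas}
{\em \cite{concave,cg}}
For every $k\ge0$,
\begin{align}
\label{eqn:sup}
c_k(X_\Omega)&=\sup\{A(d)\mid d\in\D,\ N(d)\le k\} &&\text{if $\Omega$ is concave},\\
\label{eqn:inf}
c_k(X_\Omega)&=\inf\{A(d)\mid d\in\D,\ N(d)\ge k\} &&\text{if $\Omega$ is convex}.
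\end{align}
\end{theorem}

Equation \eqref{eqn:sup} is \cite[Thm.\ 1.4, Rmks.\ 1.5 and 1.6]{concave}; its right side is the $k$th capacity of the union of balls $\coprod_{i\ge1}B(w_i)$. Equation \eqref{eqn:inf} is the theorem of Choi and Cristofaro-Gardiner \cite[Thm.\ A.1]{cg} that
\[
c_k(X_\Omega)=\inf_{l\ge0}\Big(c_{k+l}(B(w_0))-c_l\Big(\coprod_{i\ge1}B(w_i)\Big)\Big),
\]
written out using the preceding formula for a union of balls and the standard formula $c_n(B(w_0))=\min\{w_0d_0\mid d_0\in\Z_{\ge0},\ d_0^2+3d_0\ge 2n\}$.

\subsection{The weights and the Euclidean algorithm}
\label{sec:euclid}

\begin{lemma}
\label{lem:weights}
There are infinitely many weights, and
\begin{align*}
\sum_{i\ge1}w_i&=P, & \sum_{i\ge1}w_i^2&=2V &&\text{if $\Omega$ is concave},\\
3w_0-\sum_{i\ge1}w_i&=P, & w_0^2-\sum_{i\ge1}w_i^2&=2V &&\text{if $\Omega$ is convex}.
\end{align*}
\end{lemma}

\begin{proof}
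Let $\Omega$ be concave, and let $(x,-y)$ be the velocity of $\partial_+\Omega$ as in \S\ref{sec:ruelle}. The slope is monotone and there are no rational edges, so for almost every $s$ the numbers $x$ and $y$ are positive with irrational ratio. We ignore the remaining values of $s$.

Starting from $(x_0,y_0)=(x,y)$, obtain $(x_{n+1},y_{n+1})$ from $(x_n,y_n)$ by subtracting the smaller entry from the larger. The entries stay positive and never increase. Each of the two is subtracted from the other infinitely often, since a fixed positive number cannot be subtracted forever. The amounts subtracted have a finite sum, so $x_n$ and $y_n$ both tend to $0$.

One round of cutting performs one step of this algorithm. Indeed, $\mu_1+\mu_2$ has derivative $x-y$, so $y>x$ before the point $(p,c-p)$ and $x>y$ after it. The maps \eqref{eqn:shears} change the velocity on these two arcs to $(x,-(y-x))$ and $(x-y,-y)$ respectively, which is $(x_1,-y_1)$ in both cases. By induction, the outer boundaries of the regions left after $n$ rounds are parametrized by the intervals of a partition of the $s$-interval, with velocity $(x_n,-y_n)$. As in \eqref{eqn:intercepts}, the intercepts of all these regions therefore add up to
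\[
P_n=\int(x_n+y_n)\,ds.
\]
Since $P_n>0$ for all $n$, the cutting never stops. By dominated convergence $P_n\to0$. The total area left after $n$ rounds is at most $P_n^2$, so it tends to $0$ as well. Now a cut of weight $c$ lowers the total area by $c^2/2$, and by \eqref{eqn:concavepieces} it lowers the sum of the intercepts by $c$. This proves the concave case.

If $\Omega$ is convex, apply the concave case to $\Omega'$ and $\Omega''$. Their total area is $w_0^2/2-V$, and by \eqref{eqn:convexpieces} their intercepts add up to $3w_0-P$.
\end{proof}

\subsection{Two estimates from completing the square}
\label{sec:square}

In both cases, Lemma~\ref{lem:weights} says that $A(w)=2V$ and $N(rw)=r^2V+rP/2$ for $r>0$. Expanding the squares in the definition of $N$ gives $N(rw+u)=N(rw)+rA(u)+N(u)$. Taking $u=d-rw$, we obtain
\begin{equation}
\label{eqn:square}
\boxed{\;N(d)-r^2V=r\left(A(d)-2rV+\frac P2\right)+N(d-rw)\;}
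\end{equation}
for all $d\in\D$ and $r>0$. We use this first to bound every competitor $d$ in Theorem~\ref{thm:formulas}, and then to exhibit one good competitor.

\begin{lemma}
\label{lem:all}
If $\Omega$ is concave, then $\limsup_{k\to\infty} e_k(X_\Omega)\le -P/2$. If $\Omega$ is convex, then $\liminf_{k\to\infty} e_k(X_\Omega)\ge -P/2$.
\end{lemma}

\begin{proof}
Let $\delta(r)=\sum_{i\ge1}\min(w_i,1/r)$. The weights are summable, so $\delta(r)$ decreases to $0$ as $r\to\infty$. For all real $t$ we have $q(t)\ge t/2$ and $q(t)\ge-1/8$. Thus $q(d_i-rw_i)\ge-\min(rw_i,1)$ whenever $d_i\ge0$, and so
\begin{equation}
\label{eqn:tail}
\sum_{i\ge1}q(d_i-rw_i)\ge-r\delta(r)\qquad\text{for all }d\in\D.
\end{equation}

Let $k\ge1$. In the concave case, suppose that $N(d)\le k$, and take $r=\sqrt{k/V}$. The left side of \eqref{eqn:square} is at most $0$, so \eqref{eqn:tail} gives
\[
A(d)\le 2\sqrt{kV}-\frac P2+\delta\big(\sqrt{k/V}\big).
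\]

In the convex case, suppose that $N(d)\ge k$, and take $r=d_0/w_0$. Since $2d_0^2\ge N(d)\ge k$, we have $r\ge\sqrt{k/2}/w_0$. The zeroth entry of $d-rw$ vanishes, so $N(d-rw)\le r\delta(r)$ by \eqref{eqn:tail}. Then \eqref{eqn:square} gives
\[
A(d)\ge \frac kr+rV-\frac P2-\delta(r)\ge2\sqrt{kV}-\frac P2-\delta\big(\sqrt{k/2}/w_0\big).
\]

The two bounds do not depend on $d$, so the lemma follows from Theorem~\ref{thm:formulas}.
\end{proof}

\begin{lemma}
\label{lem:one}
Fix $j\ge1$. For all sufficiently large $k$, we have $e_k(X_\Omega)\ge-P/2-2w_j$ if $\Omega$ is concave, and $e_k(X_\Omega)\le-P/2+2w_j$ if $\Omega$ is convex.
\end{lemma}

\begin{proof}
Take $r=\sqrt{k/V}$. For an integer $m$ to be chosen, define
\[
d_j=\floor{rw_j}+m,\qquad d_i=\floor{rw_i}\quad(i\neq j),
\]
and put
\[
u=d-rw,\qquad E=A(d)-2\sqrt{kV}+\frac P2=A(u)+\frac P2.
\]
When $m=0$ we have $|E|\le\sum_iw_i+P/2$, and each unit increase in $m$ shifts $E$ by $w_j$ in the concave case and by $-w_j$ in the convex case. So we can choose $m$, bounded independently of $k$, such that
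\[
-2w_j\le E\le -w_j\quad\text{(concave case)},\qquad w_j\le E\le2w_j\quad\text{(convex case)}.
\]
Then $q(u_j)$ is bounded independently of $k$, and $d\in\D$ once $k$ is large.

For $i\neq j$ we have $-1<u_i\le0$. Hence $q(u_i)\le0$, and in the convex case $(u_0^2+3u_0)/2\ge-1$. Since \eqref{eqn:square} now reads $N(d)-k=rE+N(u)$, we get
\begin{align*}
N(d)-k&\le-rw_j+q(u_j) &&\text{(concave case)},\\
N(d)-k&\ge rw_j-1-q(u_j) &&\text{(convex case)}.
\end{align*}
As $r\to\infty$ with $k$, the sequence $d$ satisfies the constraint in \eqref{eqn:sup} or \eqref{eqn:inf} for all large $k$. Therefore $e_k(X_\Omega)\ge E-P/2$ in the concave case, and $e_k(X_\Omega)\le E-P/2$ in the convex case.
\end{proof}

\subsection{Conclusion of the proof}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:limit}.]
By Lemma~\ref{lem:weights} the weights form an infinite summable sequence, so $w_j\to0$. Letting $j\to\infty$ in Lemma~\ref{lem:one} and combining with Lemma~\ref{lem:all}, we find that $e_k(X_\Omega)\to-P/2$ in both cases.
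\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
If $X=X_\Omega$ is strictly convex or strictly concave, then it is nice, $\Omega$ is convex or concave, and $\partial_+\Omega$ contains no line segment. Theorem~\ref{thm:limit} and Proposition~\ref{prop:ruelle} give $\lim_{k\to\infty}e_k(X)=-(a+b)/2=-\frac12\op{Ru}(X)$.
\end{proof}

\begin{remark}
Arbitrarily small weights are essential in the last step. The ball $B(a)$, regarded as a concave domain, has the single weight $a$. Its error term has lower limit $-3a/2$ and upper limit $-a/2$, see \cite[Ex.\ 1.2]{hut}, so it oscillates by exactly that weight.
\end{remark}

\end{document}
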